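\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks = true, citecolor = black]{hyperref}

\title[Alberti representations via a growth lemma]{Quantitative Alberti representations \\ via a growth lemma for open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Alberti representations, $A_{\infty}$ on curves, Frostman measures}
\subjclass[2020]{28A50 (Primary) 30L99, 28A78 (Secondary)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tn}{\mathbb{P}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
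\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\begin{abstract}
Let $(X,d,\mu)$ be complete, doubling, quasiconvex, and $A_{\infty}$ on curves. A theorem of Orponen states that the normalised restrictions of $\mu$ to balls have Alberti representations whose densities are uniformly bounded in $L^{p}$, for some $p > 1$.

This note contains a short proof. One lemma enlarges an open set by a definite proportion in measure, while keeping control of the mass that curves can place on it. Iterating the lemma and applying the Hahn--Banach theorem gives the representation. No dyadic cubes are needed, and the exponent $p$ is explicit and independent of the quasiconvexity constant.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $(X,d)$ be a metric space with a \emph{doubling} Borel measure $\mu$: for some $D \geq 1$,
\begin{displaymath} 0 < \mu(2B) \leq D\mu(B) < \infty \quad \text{for all balls } B \subset X. \end{displaymath}
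Balls are open, and each comes with a centre and a radius. By a \emph{curve of length $\leq \ell$} we mean a $1$-Lipschitz map $\gamma \colon [0,\ell] \to X$, and we write $\gamma$ also for its image. The space is \emph{quasiconvex} if there is an integer $L \geq 1$ such that any two points $y,z$ are joined by a curve of length $\leq Ld(y,z)$. A \emph{continuum} is a compact connected set. The Hausdorff measure $\calH^{1}$ and content $\calH^{1}_{\infty}$ are defined by sums of diameters.

We are interested in writing $\mu$ as a superposition of measures on curves. Such decompositions originate in Alberti's paper \cite{Al}, and Bate \cite{Ba} used them to characterise Lipschitz differentiability spaces. Orponen \cite{Or} obtained a quantitative decomposition under the following hypothesis.

\begin{definition}\label{Ainfty} The space $X$ is \emph{$A_{\infty}$ on curves}, with constants $\tau,\theta \in (0,1)$, if the following holds for every ball $B$ of radius $\rho \leq \diam(X)$. Each Borel set $S \subset B$ with $\mu(S) > \tau\mu(B)$ admits a continuum $\Gamma \subset X$ with
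\begin{displaymath} \calH^{1}(\Gamma) \leq \rho \quad \text{and} \quad \calH^{1}_{\infty}(\Gamma \cap S) \geq \theta\rho. \end{displaymath}
\end{definition}

In \cite[Definition 1.5]{Or} it is also required that $\Gamma \subset B$, but we will not need this. Examples include all spaces of $Q$-bounded geometry with $Q > 1$, see \cite[Proposition 1.6]{Or}.

The decompositions are built from \emph{Frostman measures}, by which we mean positive Borel measures $\nu$ with $\nu(B(y,t)) \leq t$ for all balls $B(y,t)$.

\begin{definition} Let $Y \subset X$ be compact, and let $r > 0$. Consider the Frostman measures supported on continua $\Gamma \subset Y$ with $\calH^{1}(\Gamma) \leq r$, equipped with the weak* topology. A Borel probability measure $\tn$ on this space determines a measure $\nu_{\tn}$ on $Y$ by
\begin{equation}\label{nuP} \int \varphi \, d\nu_{\tn} = \frac{1}{r} \iint \varphi \, d\nu \, d\tn(\nu), \qquad \varphi \in C(Y). \end{equation}
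A \emph{$1$-rectifiable representation of length $r$ in $L^{p}$} of a measure $\sigma$ on $Y$ is an identity $\sigma = f \, d\nu_{\tn}$ with $f \in L^{p}(\nu_{\tn})$. The infimum of $\|f\|_{L^{p}(\nu_{\tn})}$ over such representations is denoted by $\|\sigma\|_{L^{p}(r)}$.
\end{definition}

Our purpose is to give a simpler proof of the main result of \cite{Or}, which is Theorem 1.8 there.

\begin{thm}[Orponen]\label{main} Suppose that $(X,d,\mu)$ is complete, doubling, quasiconvex, and $A_{\infty}$ on curves. There are $p = p(D,\tau,\theta) > 1$ and $A = A(D,\tau,\theta,L) \geq 1$ with the following property. If $B = B(x,r)$ with $0 < r \leq \diam(X)$, then $\mu_{B} := \mu|_{B}/\mu(B)$ has a $1$-rectifiable representation of length $r$ in $L^{p}$ on $Y = \overline{2B}$, and $\|\mu_{B}\|_{L^{p}(r)} \leq A$. \end{thm}

The proof gives $p - 1 \geq c(1 - \tau)D^{-4}/\log(2/\theta)$ with an absolute constant $c > 0$.

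As far as we know, the only earlier proof is the one in \cite{Or}. It runs an induction over Christ cubes with small boundaries, using Lebesgue differentiation and estimating the Hausdorff content of a new continuum at each step. Frostman's lemma then turns content into measures. Finally, the representable measures are shown to form a compact convex set, with the help of Go\l\k{a}b's theorem, and $\mu_{B}$ is shown to lie in it by separation.

We keep Orponen's overall plan: enlarge a set, replace a long curve through the enlargement by short curves through the original set, and conclude by duality. Three changes remove all the tools just listed, apart from separation.
\begin{itemize}
\item We pass from content to measures at the start, by an elementary covering argument. The short curves can then be combined by taking a weighted sum of measures, and no further content estimates occur.
\item We work only with open sets, and allow curves to jump. One family of disjoint balls then does the job of the cubes. Quasiconvexity is used once, after the iteration, which is why $p$ does not depend on $L$.
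\item We separate two sets of \emph{functions}, both evidently convex. The separating functional is itself the measure $\tn$, so the set of representable measures need not be studied.
\end{itemize}

The individual devices have precedents. The enlargement is a version of the ``growing ink spots'' argument of Krylov and Safonov \cite{KS}, and related iterations are standard in the theory of $A_{\infty}$ weights \cite{CF,HLP}. Curves with jumps are the curve fragments used in \cite{Ba}, and they are central to Eriksson-Bique's self-improvement results \cite{EB}. The separation argument is the one behind the theorems of Pietsch \cite{Pi} and Maurey \cite{Ma}. For other constructions of measures on curves by duality, see \cite{ADS,Ba,DEKS}.

The geometric work is in Proposition \ref{growth}, and Theorem \ref{main} is deduced in Section \ref{s:separation}.

\section{Thick sets carry Frostman measures on curves}

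In this section and the next, $X$ is only assumed to be doubling and $A_{\infty}$ on curves. We quote two classical facts. The first is the \emph{$5r$-covering theorem} \cite[Theorem 1.2]{He}: any family of balls with bounded radii has a disjoint subfamily whose $5$-fold dilates cover all the original balls. The subfamily is countable, since doubling spaces are separable. The second is Wa\.{z}ewski's parametrisation theorem, for which see \cite[Theorem 4.4]{AO}.

\begin{proposition}\label{param} Every continuum $\Gamma$ with $\calH^{1}(\Gamma) \leq \rho < \infty$ is the image of a curve of length $\leq 2\rho$. \end{proposition}

Say that a Borel set $U$ is \emph{thick} in a ball $B$ if $\mu(U \cap B) > \tau\mu(B)$. The next lemma is our only use of Definition \ref{Ainfty}. Its proof is the usual weak-type estimate for a maximal function.

\begin{lemma}\label{local} Let $\eta := \theta^{2}/80$, and let $U$ be thick in a ball $B$ of radius $\rho \leq \diam(X)$. Then some curve of length $\leq 2\rho$ supports a Frostman measure $\nu$ with
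\begin{displaymath} \nu(X) = \nu(U \cap B) \geq \eta\rho. \end{displaymath}
\end{lemma}

\begin{proof} Let $\Gamma$ be the continuum given by Definition \ref{Ainfty} for $S = U \cap B$, and put $m := \calH^{1}|_{\Gamma}$. Consider the open set
\begin{displaymath} E := \{z \in X : m(B(z,t)) > 20t/\theta \text{ for some } t > 0\}. \end{displaymath}
The radii occurring here are bounded, because $m(X) \leq \rho$. So there are disjoint balls $B(z_{j},t_{j})$ of this kind whose $5$-fold dilates cover $E$, and
\begin{displaymath} \calH^{1}_{\infty}(E) \leq \sum_{j} 10t_{j} \leq \frac{\theta}{2}\sum_{j} m(B(z_{j},t_{j})) \leq \frac{\theta\rho}{2}. \end{displaymath}
Hence $G := (\Gamma \cap S) \setminus E$ satisfies $m(G) \geq \calH^{1}_{\infty}(G) \geq \theta\rho/2$. A ball of radius $t$ containing a point $z \in G$ lies in $B(z,2t)$, and so has $m$-measure at most $40t/\theta$. Thus $\nu := (\theta/40)\,m|_{G}$ is a Frostman measure of mass at least $\eta\rho$. Proposition \ref{param} provides the curve. \end{proof}

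\section{Self-improvement by enlarging open sets}

It is enough to prove Theorem \ref{main} for $r = 1$. Indeed, replacing $d$ by $d/r$ does not change $D,L,\tau,\theta$, and it replaces each Frostman measure $\nu$ by $\nu/r$, in agreement with \eqref{nuP}. From now on we therefore assume that $\diam(X) \geq 1$.

A \emph{fragment of length $\leq \ell$} is a $1$-Lipschitz map from a compact subset of $[0,\ell]$ to $X$, again identified with its image. Let $\calF$ be the family of Frostman measures supported on a fragment of length $\leq 1$, and define
\begin{displaymath} \kappa(U) := \sup_{\nu \in \calF} \nu(U), \qquad U \subset X \text{ open}. \end{displaymath}
A fragment of length $\leq k$, with $k$ a positive integer, is a union of $k$ fragments of length $\leq 1$. Restrictions of Frostman measures are Frostman, so
\begin{equation}\label{cut} \nu(U) \leq k\kappa(U) \quad \text{for every Frostman measure $\nu$ on a fragment of length $\leq k$.} \end{equation}

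Here is the growth lemma. Its constants are
\begin{displaymath} \delta := (1 - \tau)D^{-4} \quad \text{and} \quad M := 200/\eta. \end{displaymath}

\begin{proposition}\label{growth} Let $U \subset B(x,R)$ be open, with $\kappa(U) \leq 1/M$. Then there is an open set $V \subset B(x,R + 1)$ such that
\begin{displaymath} \mu(V) \geq (1 + \delta)\mu(U) \quad \text{and} \quad \kappa(V) \leq M\kappa(U). \end{displaymath}
\end{proposition}

\begin{proof} The set $U$ is not thick in any ball of radius $1$, since otherwise Lemma \ref{local} and \eqref{cut} would give $\eta \leq 2\kappa(U) \leq 2/M$. Being open, it is thick in all small balls centred at a given point $y \in U$. By repeatedly halving the radius, we find a ball $B_{y}$, centred at $y$ and of radius at most $1$, such that $U$ is thick in $\tfrac{1}{2}B_{y}$ but not in $B_{y}$.

Apply the $5r$-covering theorem to the balls $2B_{y}$. This selects countably many of the balls $B_{y}$, say $B_{i}$ with radii $\rho_{i}$, such that the balls $2B_{i}$ are disjoint and the balls $10B_{i}$ cover $U$. Set
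\begin{displaymath} V := U \cup \bigcup_{i} B_{i} \subset B(x,R + 1). \end{displaymath}
Since $U$ is not thick in $B_{i}$,
\begin{displaymath} \mu(V \setminus U) \geq (1 - \tau)\sum_{i} \mu(B_{i}) \geq \delta\sum_{i} \mu(10B_{i}) \geq \delta\mu(U). \end{displaymath}

To estimate $\kappa(V)$, fix $\nu \in \calF$, supported on a fragment $\gamma$ of length $\leq 1$. Take any finite number of the balls $B_{i}$ which meet $\gamma$, and label them $B_{1},\ldots,B_{n}$. It suffices to show that
\begin{equation}\label{goal} \sum_{i = 1}^{n} \nu(B_{i}) \leq \frac{150}{\eta}\,\kappa(U), \end{equation}
because then $\nu(V) \leq (1 + 150/\eta)\kappa(U) \leq M\kappa(U)$.

Lemma \ref{local}, applied in $\tfrac{1}{2}B_{i}$, gives a Frostman measure $\nu_{i}$ on a curve $\gamma_{i}$ of length $\leq \rho_{i}$, with $\nu_{i}(X) = \nu_{i}(U \cap B_{i}) \geq \eta\rho_{i}/2$. We use these measures to move the mass of $\nu$ into $U$:
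\begin{equation}\label{moved} \tilde{\nu} := \sum_{i = 1}^{n} \frac{\nu(B_{i})}{\rho_{i}}\,\nu_{i} \quad \text{satisfies} \quad \tilde{\nu}(U) \geq \frac{\eta}{2}\sum_{i = 1}^{n} \nu(B_{i}). \end{equation}
We will check that $\tilde{\nu}/5$ is a Frostman measure, and that it is supported on a fragment of length $\leq 15$. Then \eqref{cut} gives $\tilde{\nu}(U) \leq 75\kappa(U)$, and \eqref{goal} follows from \eqref{moved}.

For the Frostman condition, note that $\nu(B_{i}) \leq \rho_{i}$ and $\nu_{i}(B_{i}) \leq \rho_{i}$. Therefore $\tilde{\nu}|_{B_{i}} \leq \nu_{i}$ and $\tilde{\nu}(B_{i}) \leq \nu(B_{i})$. Let $B'$ be a ball of radius $t$. If $B'$ meets some $B_{i}$ with $\rho_{i} \geq 2t$, then $B' \subset 2B_{i}$, so $B'$ meets no other $B_{j}$, and $\tilde{\nu}(B') \leq \nu_{i}(B') \leq t$. Otherwise every $B_{i}$ meeting $B'$ lies in $5B'$, and $\tilde{\nu}(B') \leq \nu(5B') \leq 5t$.

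For the fragment, choose times $t_{i}$ with $\gamma(t_{i}) \in B_{i}$, and order the balls so that $t_{1} < \ldots < t_{n}$. Since $\gamma(t_{i + 1}) \notin 2B_{i}$, we have $\rho_{i} \leq t_{i + 1} - t_{i}$ for $i < n$. Hence
\begin{displaymath} \rho_{1} + \ldots + \rho_{n} \leq 1 + \rho_{n} \leq 2. \end{displaymath}
The curve $\gamma_{i}$ meets $B_{i}$, so it stays within distance $3\rho_{i}$ of $\gamma(t_{i})$. Now run through $\gamma_{1},\ldots,\gamma_{n}$ in this order, leaving a time gap of $3\rho_{i} + (t_{i + 1} - t_{i}) + 3\rho_{i + 1}$ between $\gamma_{i}$ and $\gamma_{i + 1}$. Each gap is at least the distance jumped, so the resulting map is $1$-Lipschitz. It is a fragment of length $\leq 1 + 7\sum \rho_{i} \leq 15$ which supports $\tilde{\nu}$. \end{proof}

Under iteration, the measure of the set grows exponentially, whereas the measure of the surrounding ball grows only polynomially. This gives the required self-improvement.

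\begin{cor}\label{decay} Let $B = B(x,1)$, and let $n \geq 0$ be an integer. If $U \subset B$ is open and $\kappa(U) \leq M^{-n}$, then
\begin{displaymath} \mu_{B}(U) \leq D(n + 1)^{\log_{2} D}(1 + \delta)^{-n}. \end{displaymath}
\end{cor}

\begin{proof} Proposition \ref{growth} can be applied $n$ times in succession, starting from $U$. The final set lies in $B(x,n + 1)$, so
\begin{displaymath} (1 + \delta)^{n}\mu(U) \leq \mu(B(x,n + 1)) \leq D(n + 1)^{\log_{2} D}\mu(B). \qedhere \end{displaymath}
\end{proof}

\section{Finding the representation by separation}\label{s:separation}

We now assume that $X$ is also complete and quasiconvex. Fix $B = B(x,1)$. The set $Y := \overline{2B}$ is compact, because $X$ is complete and doubling. Let $\calK$ consist of the Frostman measures on $X$ which are supported on a curve of length $\leq 1$ contained in $Y$. Such a curve is a continuum of $\calH^{1}$-measure at most $1$, so any Borel probability measure on $\calK$ may be used in \eqref{nuP} with $r = 1$.

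\begin{lemma} The set $\calK$ is compact and metrisable in the weak* topology. \end{lemma}

\begin{proof} The measures in $\calK$ have mass at most $1$, so we only need to check that $\calK$ is sequentially closed. Let $\nu_{j} \in \calK$ converge to $\nu$. By the Arzel\`a--Ascoli theorem, a subsequence of the supporting curves converges uniformly to a $1$-Lipschitz map $\gamma \colon [0,1] \to Y$. Testing against $\dist(\cdot,\gamma)$ shows that $\nu$ is supported on $\gamma$. The Frostman condition passes to the limit because balls are open. \end{proof}

Define $s \in (0,1)$ by $M^{s} = \sqrt{1 + \delta}$. We work with real-valued functions, and for $\varphi \in C(Y)$ we define $\hat{\varphi} \in C(\calK)$ by $\hat{\varphi}(\nu) := \int \varphi \, d\nu$.

\begin{proposition}\label{functions} There is $A = A(D,\tau,\theta,L) \geq 1$ such that $\int \varphi^{s} \, d\mu_{B} \leq A$ for all non-negative $\varphi \in C(Y)$ with $\hat{\varphi} \leq 1$ on $\calK$. \end{proposition}

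\begin{proof} Every fragment $\gamma$ of length $\leq 1$ is covered by $L$ curves of length $\leq 1$. To see this, fill each gap $(a,b)$ of its domain with an $L$-Lipschitz path from $\gamma(a)$ to $\gamma(b)$, using quasiconvexity. The extended map is $L$-Lipschitz on an interval of length at most $1$, and we cut this interval into $L$ equal parts.

Let $U_{n} := \{y \in B : \varphi(y) > LM^{n}\}$, an open subset of $X$. Take $\nu \in \calF$, and cover its support by $L$ curves as above. Those which meet $B$ lie in $Y$, so the restriction of $\nu$ to any one of them belongs to $\calK$. By Chebyshev's inequality, each such restriction gives $U_{n}$ mass at most $1/(LM^{n})$. Thus $\kappa(U_{n}) \leq M^{-n}$, and Corollary \ref{decay} yields
\begin{align*} \int \varphi^{s} \, d\mu_{B} & \leq L^{s} + \sum_{n \geq 0} (LM^{n + 1})^{s}\mu_{B}(U_{n})\\
& \leq L^{s}\Big(1 + D\sum_{n \geq 0} (n + 1)^{\log_{2} D}(1 + \delta)^{(1 - n)/2}\Big) =: A < \infty. \qedhere \end{align*}
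\end{proof}

It remains to prove Theorem \ref{main}, which we restate with the present normalisation and constants.

\begin{thm} Let $p := 1/(1 - s)$. There are a Borel probability measure $\tn$ on $\calK$ and a function $f$ such that $\mu_{B} = f \, d\nu_{\tn}$ and $\|f\|_{L^{p}(\nu_{\tn})} \leq A$. \end{thm}

\begin{proof} Consider two non-empty subsets of $C(\calK)$:
\begin{displaymath} \mathcal{O} := \{h : \max h < 1\}, \qquad \mathcal{C} := \Big\{\hat{\varphi} : \varphi \in C(Y), \ \varphi \geq 0, \ \int \varphi^{s} \, d\mu_{B} > A\Big\}. \end{displaymath}
The first is open and convex, and contains $0$. The second is convex because $t \mapsto t^{s}$ is concave. They are disjoint by Proposition \ref{functions}. The Hahn--Banach theorem \cite[Theorem 3.4(a)]{Ru} gives a continuous linear functional $\Lambda$ with $\Lambda < 1$ on $\mathcal{O}$ and $\Lambda \geq 1$ on $\mathcal{C}$.

Since $\mathcal{O}$ contains all non-positive functions and all constants below $1$, the functional $\Lambda$ is positive and $0 < \Lambda(\mathbf{1}) \leq 1$. By the Riesz representation theorem, $\Lambda/\Lambda(\mathbf{1})$ is integration against a Borel probability measure $\tn$ on $\calK$. For non-negative $\varphi \in C(Y)$, we have shown that
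\begin{displaymath} \int \varphi^{s} \, d\mu_{B} > A \quad \Longrightarrow \quad \int \varphi \, d\nu_{\tn} = \int \hat{\varphi} \, d\tn \geq 1. \end{displaymath}
Applying the contrapositive to $\varphi/\lambda$ for each $\lambda > \int \varphi \, d\nu_{\tn}$, we get $\int \varphi^{s} \, d\mu_{B} \leq A(\int \varphi \, d\nu_{\tn})^{s}$. With $\varphi = |\psi|^{1/s}$, this gives
\begin{displaymath} \Big|\int \psi \, d\mu_{B}\Big| \leq A\|\psi\|_{L^{1/s}(\nu_{\tn})}, \qquad \psi \in C(Y). \end{displaymath}
The exponent dual to $1/s$ is $p$. Hence there is a function $f$ with $\|f\|_{L^{p}(\nu_{\tn})} \leq A$ such that $\int \psi \, d\mu_{B} = \int \psi f \, d\nu_{\tn}$ for all $\psi \in C(Y)$. In other words, $\mu_{B} = f \, d\nu_{\tn}$. \end{proof}

\end{document}
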